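# Uniform bounds for bricks over algebras of given rank and Loewy length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Lambda$ be a basic finite dimensional algebra over an algebraically closed field, with $n$ simple modules and radical $J$, and suppose $J^{L+1}=0$. We show that the divide between finitely and infinitely many bricks is subject to bounds which depend only on $n$ and $L$. The dimension of $\Lambda$, its number of arrows, its relations and the base field do not enter. For given $n$ and $L$, the brick-finite algebras have only finitely many $g$-vector fans and lattices of torsion classes, and their bricks have bounded dimension. The minimal brick-infinite algebras have bounded dimension as well. For each pair $(n,L)$, this reduces the second brick-Brauer–Thrall conjecture to a single bounded family of algebras.

## 1. Introduction

Let $\Lambda=KQ/I$ be a finite dimensional algebra over an algebraically closed field $K$, and let $J$ be its radical. For $\Lambda$ graded by path lengths, Babson, Huisgen-Zimmermann and Thomas [6] proved that the graded local modules of given top and dimension have a projective fine moduli space. Their argument rests on the absence of non-scalar graded automorphisms. The ungraded modules with the corresponding property are the *bricks*, the finite dimensional modules $B$ with $\operatorname{End}_\Lambda(B)=K$. They include the stable points of all of King's moduli spaces [13].

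We are concerned with the threshold at which the supply of bricks becomes infinite. An algebra is *brick-finite* if it has only finitely many bricks up to isomorphism, and *brick-infinite* otherwise. Brick-finiteness is equivalent to $\tau$-tilting finiteness, and to finiteness of the lattice of torsion classes [9]; it holds for many wild algebras. It is expected to mean precisely that bricks have no moduli. Indeed, the *second brick-Brauer–Thrall conjecture* predicts that a brick-infinite algebra has infinitely many bricks of one dimension. The conjecture is due to Mousavand and has its geometric roots in [8]; see [15] for its history. It reduces to the *minimal* brick-infinite algebras, those all of whose proper factor algebras are brick-finite.

Two problems present themselves. (1) How large can the bricks over a brick-finite algebra be? (2) How large a factor of a brick-infinite algebra is needed to witness brick-infiniteness?

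The classical counterparts of these problems are well understood. A representation-finite algebra has no two parallel arrows, so its dimension is bounded in terms of its number of vertices and its Loewy length. Its indecomposable modules are bounded in terms of that dimension (see [7]). For bricks, the first of these steps fails. A brick-finite algebra may have any number of loops, and the loops cannot be discarded: they are what allows algebras with just two vertices to realize every complete sign-coherent fan in the plane [3]. Nevertheless, both problems have uniform answers.

Denote by $\mathcal A(n,L)$ the class of basic finite dimensional algebras, over arbitrary algebraically closed fields, which have at most $n$ simple modules and satisfy $J^{L+1}=0$.

**Theorem A.** *For any $n$ and $L$, the brick-finite algebras in $\mathcal A(n,L)$ have only finitely many $g$-vector fans, and only finitely many lattices of torsion classes up to isomorphism. There are integers $N(n,L)$ and $D(n,L)$ such that each of these algebras has at most $N(n,L)$ bricks, all of dimension at most $D(n,L)$.*

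Factoring out annihilators, we see that a single brick forces infinitely many others as soon as its dimension is large compared with its Loewy length and its number of distinct composition factors.

**Theorem B.** *There are integers $C(n,L)$ and $D'(n,L)$ such that the following are equivalent for every $\Lambda\in\mathcal A(n,L)$:*

* *$\Lambda$ is brick-infinite.*
* *$\Lambda$ has a brick-infinite factor algebra of dimension at most $C(n,L)$.*
* *$\Lambda$ has a brick $B$ with $D(n,L)<\dim B\le D'(n,L)$.*

*In particular, every minimal brick-infinite algebra in $\mathcal A(n,L)$ has dimension at most $C(n,L)$. If $\Lambda\in\mathcal A(n,L)$ is brick-finite, then all of its bricks are modules over one factor algebra of dimension at most $C(n,L)$.*

Neither $n$ nor $L$ can be dropped from these statements; for instance, $D(2,L)$ grows at least as fast as the Fibonacci numbers. Theorem B places the minimal brick-infinite algebras of $\mathcal A(n,L)$ in a scheme of finite type over $\mathbb Z$, with the following consequences.

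**Corollary C.** *Fix $n$ and $L$.*

* *Suppose the second brick-Brauer–Thrall conjecture holds for the algebras of dimension at most $C(n,L)$ in $\mathcal A(n,L)$. Then there is an integer $M$ such that every brick-infinite algebra in $\mathcal A(n,L)$ has infinitely many bricks of some dimension $d\le M$.*
* *For all sufficiently large primes $p$, the brick-finite algebras in $\mathcal A(n,L)$ realize the same fans in characteristic $p$ as in characteristic zero.*

We do not prove the conjecture itself. Moreover, our constants come from the Hilbert basis theorem, and we obtain no explicit upper estimates for them.

The closest earlier results are the following. Adachi [1] characterized the brick-finite algebras with $J^2=0$ in terms of Dynkin diagrams. Schroll and Treffinger [17] showed that an algebra is brick-finite whenever the dimensions of its bricks are bounded; Theorems A and B show that one threshold serves all of $\mathcal A(n,L)$. Eisele, Janssens and Raedschelders [11] proved that factoring out central elements of the radical leaves the fan unchanged. Mousavand and Paquette studied minimal brick-infinite algebras and brought out the role of faithful bricks [14]. They recently proved the conjecture for all algebras whose fan misses a lattice point [16]. We know of no earlier bounds in terms of $n$ and $L$ for general algebras.

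As for the method, we pass from $\Lambda/J^L$ to $\Lambda$. The way in which a chamber of the former algebra is subdivided is governed by a matrix problem, in the spirit of the reductions of Roiter and Drozd. Comparing presentations over an algebra and over a factor algebra is also the starting point of [11]. The new observation is that, for brick-finite $\Lambda$, all but a bounded part of this matrix problem cancels, however large $\Lambda$ may be. What remains can be handled by an openness argument in the tradition of Gabriel [12].

Section 2 collects what we need about presentations and their fans. In Section 3 we construct the matrix problem and bound its size. Theorems A and B are proved in Section 4, and Section 5 contains examples. Corollary C is derived in the appendix.

## 2. Conventions and background

Modules are finite dimensional left modules. Let $e_1,\dots,e_n$ be the vertices of $Q$. For $g\in\mathbb Z^n$ and a module $M$, we set
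$$|g|=\sum_i|g_i|,\qquad \langle g,M\rangle=\sum_i g_i\dim e_iM .$$

*Presentations.* A *presentation* is a homomorphism $f:P^1\to P^0$ of finitely generated projective modules, viewed as a complex. Direct summands and indecomposability refer to the homotopy category. The *$g$-vector* of $f$ is $g(f)=[P^0]-[P^1]\in\mathbb Z^n$.

For $a\in\mathbb N^n$, let $P(a)=\bigoplus_i(\Lambda e_i)^{a_i}$. Given $g\in \mathbb Z^n$, write $g=g^+-g^-$ with $g^+,g^-\in\mathbb N^n$ of disjoint supports, and put
$$\operatorname{Pres}(g)=\operatorname{Hom}_\Lambda\bigl(P(g^-),P(g^+)\bigr).$$

For a module $M$, let $E(f,M)$ be the cokernel of $\operatorname{Hom}(P^0,M)\to\operatorname{Hom}(P^1,M)$. Then
$$\dim\operatorname{Hom}(\operatorname{Coker}f,M)-\dim E(f,M)=\langle g(f),M\rangle. \tag{$*$}$$
The functor $E(f,-)$ is right exact. It is $K$-dual to $\operatorname{Hom}(-,\operatorname{Ker}\nu f)$, where $\nu$ is the Nakayama functor.

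For a second presentation $f':P'^1\to P'^0$, we follow [10] and set $E(f,f')=E(f,\operatorname{Coker}f')$. This is the cokernel of
$$\operatorname{Hom}(P^1,P'^1)\oplus\operatorname{Hom}(P^0,P'^0)\longrightarrow\operatorname{Hom}(P^1,P'^0),\qquad (u,v)\mapsto vf-f'u ,$$
and it depends only on the homotopy types of $f$ and $f'$.

We call $f$ *rigid* if $E(f,f)=0$. The orbit map of a rigid $f$ under $\operatorname{Aut}(P^1)\times\operatorname{Aut}(P^0)$ has surjective differential, so the orbit is open. Hence $\operatorname{Hom}(P^1,P^0)$ contains at most one orbit of rigid presentations.

*The fan.* To a rigid presentation one attaches the closed cone in $\mathbb R^n$ spanned by the $g$-vectors of its indecomposable summands. The collection of these cones is denoted by $\Sigma(\Lambda)$.

**Known facts 2.1.**

1. *A rigid presentation with $g$-vector $g$ is determined by $g$ up to homotopy equivalence, and it is homotopy equivalent to a member of $\operatorname{Pres}(g)$.* [2, Proposition 2.5, Theorems 3.2 and 5.5]

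2. *$\Sigma(\Lambda)$ is a simplicial fan. Its maximal cones, called chambers, are spanned by $\mathbb Z$-bases of $\mathbb Z^n$ consisting of $g$-vectors of indecomposable rigid presentations. The positive orthant is a chamber. If two distinct chambers are adjacent, with bases $h_1,h_2,\dots,h_n$ and $h',h_2,\dots,h_n$, then $h_1+h'=\sum_{i\ge2}a_ih_i$ with integers $a_i\ge0$.* [2, Section 3 and Theorem 5.1], [9, Corollary 6.7]

3. *$\Lambda$ is brick-finite if and only if $\Sigma(\Lambda)$ is finite, if and only if just finitely many chambers can be reached from the positive orthant through adjacent chambers. In that case the chambers cover $\mathbb R^n$, the fan determines the lattice of torsion classes, and the number of rays is $n$ plus the number of bricks.* [2, Corollary 2.38], [9, Sections 3–6], [5, Theorem 4.7]

4. *Let $h_1,\dots,h_n$ be the basis of a chamber, and let $u_i$ be rigid with $g(u_i)=h_i$. There are bricks $B_1,\dots,B_n$, the labels of the chamber, and signs $\varepsilon_i=\pm1$ with*
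$$\langle h_j,B_i\rangle=\varepsilon_i\delta_{ij}.$$
*If $\varepsilon_i=1$, then $B_i$ is a factor module of $\operatorname{Coker}u_i$. If $\varepsilon_i=-1$, then $B_i$ is a submodule of $\operatorname{Ker}\nu u_i$. Over a brick-finite algebra, every brick is a label of some chamber.* [4, Sections 2 and 3]

So the dimensions of the labels of a chamber are the norms $|\cdot|$ of the vectors in its dual basis.

**Observation 2.2.**

1. *Finitely many lattice points lie in a common cone of $\Sigma(\Lambda)$ if and only if they are the $g$-vectors of presentations whose direct sum is rigid. In that case, any rigid presentations with these $g$-vectors have a rigid direct sum.*

2. *If $\mathfrak a\subseteq J$ is an ideal, then reduction modulo $\mathfrak a$ preserves rigidity, and each chamber of $\Lambda$ lies in a chamber of $\Lambda/\mathfrak a$.*

3. *Let $\sigma_1,\dots,\sigma_s$ be closed convex cones of dimension $n$, each contained in a chamber of $\Lambda$. Then any chamber $\sigma$ of $\Lambda$ contained in $\bigcup_r\sigma_r$ is a union of some of the $\sigma_r$.*

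*Proof.* (1) If the direct sum is rigid, the given points lie in its cone. Conversely, by 2.1(2), lattice points of a chamber are $g$-vectors of direct sums of the indecomposable presentations belonging to that chamber. The last assertion follows from 2.1(1).

(2) The space $E(\bar f,\bar f)$ is a quotient of $E(f,f)$. Now apply (1).

(3) If $\sigma_r$ meets the interior of $\sigma$, then so does the interior of $\sigma_r$, and the chamber containing $\sigma_r$ must be $\sigma$. These $\sigma_r$ cover the interior of $\sigma$, and their union is closed. $\square$

## 3. The matrix problem attached to the last radical layer

We begin with an abstract form of the matrix problems that will occur. No axioms are imposed on them, so those of a given size form an affine space.

**Definitions 3.1.**

(1) A *format* is a pair of $n\times n$ matrices $(p_{ij})$, $(q_{ij})$ over $\mathbb N$. A *matrix datum* of this format over $K$ consists of the spaces $H_{ij}=K^{p_{ij}}$ and $N_{ij}=K^{q_{ij}}$, linear maps $c:H_{ij}\to N_{ij}$, and bilinear maps
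$$H_{jk}\times N_{ij}\to N_{ik},\qquad N_{jk}\times H_{ij}\to N_{ik},$$
which we write as products. Listing structure constants identifies the data of a given format with the $K$-points of a polynomial ring $\mathbb Z[X]$ in finitely many variables.

(2) For $d\in\mathbb N^n$, let $[d]=\{(i,s)\mid 1\le i\le n,\ 1\le s\le d_i\}$. We denote by $H(d,d')$ the space of matrices with columns indexed by $[d]$ and rows indexed by $[d']$, whose entry in column $(i,s)$ and row $(j,t)$ lies in $H_{ij}$. The space $N(d,d')$ is defined likewise. Elements $z\in N(d,d)$ and $z'\in N(d',d')$ give a linear map
$$\delta_{z,z'}:H(d,d')\to N(d,d'),\qquad x\mapsto c(x)+xz-z'x .$$

(3) Let $\mathbf d=(d^1,\dots,d^r)$ be a sequence in $\mathbb N^n$. The datum is *$\mathbf d$-rigid* if there exist $z_a\in N(d^a,d^a)$, for $1\le a\le r$, such that $\delta_{z_a,z_b}$ is surjective for all $a$ and $b$.

**Lemma 3.2.** *For each format and each $\mathbf d$, there is an ideal $\mathfrak u(\mathbf d)\subseteq\mathbb Z[X]$ with the following property. A datum $y$ over any algebraically closed field is $\mathbf d$-rigid if and only if some element of $\mathfrak u(\mathbf d)$ is nonzero at $y$.*

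*Proof.* Introduce variables $Z$ for the coordinates of the $z_a$. The matrices of the maps $\delta_{z_a,z_b}$ then have entries in $\mathbb Z[X,Z]$. From each of these matrices choose a minor whose size is the dimension of the target, and multiply the chosen minors.

Since the field is infinite, $y$ is $\mathbf d$-rigid exactly when one of these products specializes at $X=y$ to a nonzero polynomial in $Z$. Let $\mathfrak u(\mathbf d)$ be generated by the coefficients of all such products, regarded as polynomials in $Z$. $\square$

**Construction 3.3.** Let $\mathfrak a\subseteq J$ be an ideal with $J\mathfrak a=\mathfrak aJ=0$. Put $\bar\Lambda=\Lambda/\mathfrak a$, and let $\sigma$ be a chamber of $\bar\Lambda$ with basis $g_1,\dots,g_n$. For each $i$, choose $t_i:P_i^1\to P_i^0$ in $\operatorname{Pres}(g_i)$ such that its reduction $\bar t_i$ is rigid over $\bar\Lambda$. Define
$$\widetilde N_{ij}=\operatorname{Hom}(P^1_i,\mathfrak aP^0_j),$$
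$$\widetilde H_{ij}=\bigl\{(u,v)\in\operatorname{Hom}(P_i^1,P_j^1)\oplus\operatorname{Hom}(P^0_i,P^0_j)\ \big|\ vt_i-t_ju\in\widetilde N_{ij}\bigr\},$$
and let $c:\widetilde H_{ij}\to\widetilde N_{ij}$ be given by $c(u,v)=vt_i-t_ju$. For $x=(u,v)$ and composable $z$, set $xz=v\circ z$ and $zx=z\circ u$.

These spaces may be arbitrarily large. Let $H^\circ_{ij}\subseteq\widetilde H_{ij}$ consist of the pairs with $u(P_i^1)\subseteq JP_j^1$ and $v(P_i^0)\subseteq JP_j^0$, and put
$$H_{ij}=\widetilde H_{ij}/H^\circ_{ij},\qquad N_{ij}=\widetilde N_{ij}/c(H^\circ_{ij}).$$

We check that the products descend to these quotients. From $\mathfrak aJ=0=J\mathfrak a$ we obtain
$$x^\circ z=0\quad\text{and}\quad zx^\circ=0\qquad\text{for } x^\circ\in H^\circ,\ z\in\widetilde N. \tag{$**$}$$
For $x\in\widetilde H_{jk}$ and $x'\in\widetilde H_{ij}$, the componentwise composite $xx'$ lies in $\widetilde H_{ik}$ and satisfies
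$$c(xx')=x\,c(x')+c(x)\,x' .$$
It lies in $H^\circ_{ik}$ as soon as one of the factors lies in $H^\circ$. By $(**)$, therefore,
$$x\,c(x^\circ)=c(xx^\circ)\quad\text{and}\quad c(x^\circ)\,x=c(x^\circ x)$$
belong to $c(H^\circ)$ whenever $x^\circ\in H^\circ$. So $c$ and the two products induce maps on the $H_{ij}$ and $N_{ij}$. After a choice of bases, they form a matrix datum, which we denote by $y(\Lambda,\sigma)$.

The next proposition says that this datum determines the part of $\Sigma(\Lambda)$ inside $\sigma$, and that a single rigid presentation forces it to be small. For $d\in\mathbb N^n$, write $g(d)=\sum_id_ig_i$.

**Proposition 3.4.** *In the situation of 3.3:*

1. *The vectors $g(d^1),\dots,g(d^r)$ lie in a common cone of $\Sigma(\Lambda)$ if and only if $y(\Lambda,\sigma)$ is $(d^1,\dots,d^r)$-rigid.*

2. *If $g_1+\dots+g_n$ lies in a cone of $\Sigma(\Lambda)$, then*
$$\sum_{i,j}\dim N_{ij}\ \le\ \sum_{i,j}\dim H_{ij}\ \le\ \Bigl(\sum_i|g_i|\Bigr)^2 .$$

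*Proof.* Let $t(d):P^1(d)\to P^0(d)$ be the direct sum $\bigoplus_it_i^{d_i}$. We extend the matrix notation of 3.1(2) to $\widetilde H$, $H^\circ$ and $\widetilde N$. In particular, $\widetilde N(d,d')=\operatorname{Hom}(P^1(d),\mathfrak aP^0(d'))$.

*Step 1. For $z\in\widetilde N(d,d)$ and $z'\in\widetilde N(d',d')$, with classes $[z]\in N(d,d)$ and $[z']\in N(d',d')$, we have*
$$E\bigl(t(d)+z,\ t(d')+z'\bigr)\cong\operatorname{Coker}\delta_{[z],[z']}.$$

The left side is the cokernel of the map
$$\Delta(u,v)=\bigl(v\,t(d)-t(d')\,u\bigr)+(vz-z'u)$$
into $\operatorname{Hom}(P^1(d),P^0(d'))$. The second bracket always lies in $\widetilde N(d,d')$. Since $t(d)$ and $t(d')$ are block diagonal, it follows that
$$\Delta^{-1}\bigl(\widetilde N(d,d')\bigr)=\widetilde H(d,d').$$

Now $E(\bar t(d),\bar t(d'))=0$ over $\bar\Lambda$, because $\sigma$ is a chamber. Homomorphisms between projective $\bar\Lambda$-modules lift to $\Lambda$, so $\Delta$ is surjective modulo $\widetilde N(d,d')$. Hence
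$$\operatorname{Coker}\Delta\cong\widetilde N(d,d')\big/\Delta\bigl(\widetilde H(d,d')\bigr).$$
By $(**)$, the map $\Delta$ agrees with $c$ on $H^\circ(d,d')$. Factoring out $c(H^\circ(d,d'))$ first gives the claim.

*Step 2. If $g(d)$ lies in a cone of $\Sigma(\Lambda)$, then $t(d)+z$ is rigid for some $z\in\widetilde N(d,d)$.*

There is a projective $P$ with $P^1(d)\cong P(g(d)^-)\oplus P$ and $P^0(d)\cong P(g(d)^+)\oplus P$. Adding $\mathrm{id}_P$ to a rigid member of $\operatorname{Pres}(g(d))$, we obtain a rigid $f:P^1(d)\to P^0(d)$.

Both $\bar f$ and $\bar t(d)$ are rigid over $\bar\Lambda$, so they lie in the same orbit. As $\mathfrak a\subseteq J$, automorphisms of projective $\bar\Lambda$-modules lift to automorphisms over $\Lambda$. We may thus replace $f$ by an isomorphic presentation with $\bar f=\bar t(d)$, as required.

*Step 3.* If the $g(d^a)$ lie in a common cone, Step 2 provides rigid presentations $t(d^a)+z_a$. Their direct sum is rigid by 2.2(1), so all $\delta_{[z_a],[z_b]}$ are surjective by Step 1. Conversely, suppose the datum is $(d^1,\dots,d^r)$-rigid, and lift the witnessing elements to $z_a\in\widetilde N(d^a,d^a)$. By Step 1, $\bigoplus_a\bigl(t(d^a)+z_a\bigr)$ is rigid, and 2.2(1) applies again. This proves (1).

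For (2), apply (1) to the single vector $d=(1,\dots,1)$. We obtain a surjection $\bigoplus_{i,j}H_{ij}\to\bigoplus_{i,j}N_{ij}$, whence the first inequality. The space $H_{ij}$ embeds into
$$\operatorname{Hom}(P_i^1/JP_i^1,\,P_j^1/JP_j^1)\oplus\operatorname{Hom}(P_i^0/JP_i^0,\,P_j^0/JP_j^0).$$
This has dimension at most $|g_i^-||g_j^-|+|g_i^+||g_j^+|\le|g_i||g_j|$, which gives the second inequality. $\square$

## 4. Proofs of Theorems A and B

**Theorem 4.1.** *Let $n\ge1$ and $L\ge0$. Only finitely many fans in $\mathbb R^n$ are of the form $\Sigma(\Lambda)$ for a brick-finite algebra $\Lambda$ with $n$ vertices and $J^{L+1}=0$, the algebraically closed base field being arbitrary.*

*Proof.* We use induction on $L$. For $L=0$ we have $\Lambda=K^n$, and the chambers are the orthants.

Let $L\ge1$, and put $\mathfrak a=J^L$. The algebra $\bar\Lambda=\Lambda/\mathfrak a$ is again brick-finite, so by induction there are finitely many possibilities for $\Sigma(\bar\Lambda)$. The chambers of $\Lambda$ are finite in number and cover $\mathbb R^n$. By 2.2(2) and (3), they subdivide the chambers of $\bar\Lambda$. It therefore suffices to fix a cone $\sigma$ with ordered basis $g_1,\dots,g_n$, to consider only those $\Lambda$ for which $\sigma$ is a chamber of $\bar\Lambda$, and to show that finitely many subdivisions of $\sigma$ arise.

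For each such $\Lambda$, choose a datum $y(\Lambda,\sigma)$. Since $\Sigma(\Lambda)$ covers $\mathbb R^n$, Proposition 3.4(2) leaves only finitely many formats. So we may fix the format as well, and with it the ring $\mathbb Z[X]$.

Each chamber $\tau\subseteq\sigma$ of $\Lambda$ has a basis $g(d^1),\dots,g(d^n)$ with $d^a\in\mathbb N^n$. Write $\mathbf d(\tau)=(d^1,\dots,d^n)$, and set
$$\mathfrak u(\Lambda)=\prod_{\tau\subseteq\sigma}\mathfrak u\bigl(\mathbf d(\tau)\bigr)\ \subseteq\ \mathbb Z[X].$$
For two algebras $\Lambda,\Lambda'$ under consideration, possibly over different fields, Lemma 3.2 and Proposition 3.4(1) show that the following are equivalent:

* $\mathfrak u(\Lambda')$ does not vanish at $y(\Lambda,\sigma)$.
* Each chamber of $\Lambda'$ inside $\sigma$ is contained in a chamber of $\Lambda$.

In particular, $\mathfrak u(\Lambda)$ does not vanish at $y(\Lambda,\sigma)$.

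Because $\mathbb Z[X]$ is noetherian, the sum of all the ideals $\mathfrak u(\Lambda)$ equals $\mathfrak u(\Lambda_1)+\dots+\mathfrak u(\Lambda_s)$ for suitable $\Lambda_1,\dots,\Lambda_s$. Given any $\Lambda$, some $\mathfrak u(\Lambda_r)$ therefore fails to vanish at $y(\Lambda,\sigma)$. By the above equivalence and 2.2(3), every chamber of $\Lambda$ inside $\sigma$ is then a union of chambers of $\Lambda_r$. The algebras $\Lambda_1,\dots,\Lambda_s$ have finitely many chambers in all, so only finitely many subdivisions of $\sigma$ occur. $\square$

Theorem A follows by applying Theorem 4.1 to each number of vertices up to $n$. Indeed, by 2.1(3) and (4), the fan of a brick-finite algebra determines its lattice of torsion classes, its number of bricks and their dimension vectors.

For Theorem B, we will find a faithful brick of bounded dimension over each minimal brick-infinite algebra. Every brick of dimension greater than $D(n,L)$ is faithful, so the task is to show that the dimensions of bricks cannot jump too far beyond that value. The next lemma controls one step in the fan. It requires no finiteness hypothesis.

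**Lemma 4.2.** *Let $\mathfrak a\subseteq J$ be an ideal of dimension one. Let $h_1,h_2,\dots,h_n$ and $h',h_2,\dots,h_n$ be the bases of adjacent chambers $\tau$ and $\tau'$ of $\Lambda$, and write $h'=-h_1+\sum_{i\ge2}a_ih_i$. Let $\sigma$ be the chamber of $\Lambda/\mathfrak a$ containing $\tau'$, and let $m\ge0$ be the least integer for which*
$$w=-h_1+m(h_2+\dots+h_n)$$
*lies in $\sigma$. Then $0\le a_i\le m+|w|\,|h_i|$ for all $i\ge2$.*

*Proof.* For any $m$ we have $w=h'+\sum_{j\ge2}(m-a_j)h_j$. This lies in $\tau'$ for large $m$, so the least $m$ exists. Nonnegativity of the $a_i$ is part of 2.1(2).

Fix $i\ge2$. Let $u\in\operatorname{Pres}(h_i)$ be rigid over $\Lambda$, and choose $f\in\operatorname{Pres}(w)$ such that $\bar f$ is rigid over $\Lambda/\mathfrak a$. Both $w$ and $h_i$ lie in $\sigma$, so $\bar f\oplus\bar u$ is rigid by 2.2. Consequently $E(f,u)$ is a quotient of $\operatorname{Hom}\bigl(P(w^-),\mathfrak aP(h_i^+)\bigr)$, and symmetrically for $E(u,f)$. As $\dim\mathfrak a=1$, we get
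$$\dim E(f,u)\le|w|\,|h_i|\qquad\text{and}\qquad\dim E(u,f)\le|w|\,|h_i| .$$

Let $B$ be the label of $\tau'$ belonging to $h_i$, and $\varepsilon$ its sign. Then $\langle w,B\rangle=\varepsilon(m-a_i)$.

If $\varepsilon=1$, then $B$ is a factor module of $\operatorname{Coker}u$. Right exactness and $(*)$ give
$$\dim E(f,u)\ \ge\ \dim E(f,B)\ \ge\ -\langle w,B\rangle\ =\ a_i-m .$$

If $\varepsilon=-1$, then $B$ is a submodule of $\operatorname{Ker}\nu u$. Duality and $(*)$ give
$$\dim E(u,f)=\dim\operatorname{Hom}(\operatorname{Coker}f,\operatorname{Ker}\nu u)\ \ge\ \dim\operatorname{Hom}(\operatorname{Coker}f,B)\ \ge\ \langle w,B\rangle=a_i-m .$$

In both cases $a_i-m\le|w|\,|h_i|$. $\square$

The bound in the lemma depends only on the ordered basis $h_1,\dots,h_n$ and on the cone $\sigma$.

**Theorem 4.3.** *There is an integer $D'(n,L)$ such that every minimal brick-infinite algebra $\Lambda\in\mathcal A(n,L)$ has a faithful brick $B$ with*
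$$D(n,L)<\dim B\le D'(n,L).$$
*In particular, $\dim\Lambda\le D'(n,L)^2$.*

*Proof.* Put $D=D(n,L)$. It is enough to treat the algebras with a fixed number $n'\le n$ of vertices.

Let $\mathcal S$ be the set of cones in $\mathbb R^{n'}$ spanned by a $\mathbb Z$-basis whose dual basis consists of vectors of norm at most $D$. This set is finite, and it contains the positive orthant.

Let $\Lambda$ be minimal brick-infinite. Then $J\ne0$. Choose a nonzero element of the form $e_jxe_i$ in the last nonzero power of $J$; it spans a one-dimensional ideal $\mathfrak a$. By minimality, $\Lambda/\mathfrak a$ is brick-finite. By Theorem 4.1, its chambers belong to a finite set of cones depending only on $n'$ and $L$.

Lemma 4.2 now yields a finite set $\mathcal S'$ of cones, depending only on $n$, $n'$ and $L$, with this property: every chamber of $\Lambda$ adjacent to a chamber of $\Lambda$ in $\mathcal S$ belongs to $\mathcal S'$. Let $D'$ bound the norms of the dual basis vectors of all cones in $\mathcal S'$.

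Since $\Lambda$ is brick-infinite, infinitely many chambers can be reached from the positive orthant, by 2.1(3). Hence some chamber outside $\mathcal S$ is adjacent to a chamber in $\mathcal S$. It lies in $\mathcal S'\setminus\mathcal S$, so by 2.1(4) one of its labels $B$ satisfies $D<\dim B\le D'$.

If $B$ were not faithful, it would be a brick over a proper factor algebra of $\Lambda$. That algebra is brick-finite and lies in $\mathcal A(n,L)$, which contradicts $\dim B>D$. So $\Lambda$ embeds into $\operatorname{End}_K(B)$. $\square$

*Proof of Theorem B.* Set
$$C(n,L)=\max\bigl\{D'(n,L)^2,\ N(n,L)\,D(n,L)^2\bigr\}.$$
A brick-infinite algebra has a minimal brick-infinite factor algebra. By Theorem 4.3, the first condition therefore implies the other two. The second implies the first trivially, and the third does so by Theorem A.

If $\Lambda$ is brick-finite, let $\mathfrak b$ be the intersection of the annihilators of its bricks. Then $\Lambda/\mathfrak b$ embeds into $\prod_B\operatorname{End}_K(B)$, which has dimension at most $N(n,L)D(n,L)^2$. $\square$

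Because the number of arrows plays no role, it may even be infinite.

**Corollary 4.4.** *Let $Q$ be a quiver with $n$ vertices and an arbitrary set of arrows, and let $\Lambda$ be a factor algebra of $KQ$ in which all paths of length $L+1$ vanish. If $\Lambda$ has more than $N(n,L)$ finite dimensional bricks, then it has a brick-infinite factor algebra of dimension at most $C(n,L)$.*

*Proof.* Factor out the annihilator of the direct sum of $N(n,L)+1$ pairwise non-isomorphic bricks. The resulting algebra lies in $\mathcal A(n,L)$ and is brick-infinite by Theorem A. Now apply Theorem B. $\square$

## 5. How large are the bounds? Examples

The dependence on $n$ is already visible for $L=1$. The alternating orientation of $A_n$ is brick-finite and has a brick of dimension $n$. For even $n$, the alternating orientation of $\widetilde A_{n-1}$ is minimal brick-infinite of dimension $2n$.

The dimension of a brick-finite algebra is not itself bounded in terms of $n$ and $L$. If $\Lambda\in\mathcal A(n,L)$ and $U$ is any finite dimensional space with zero multiplication, then $\Lambda\otimes_K(K\oplus U)$ lies in $\mathcal A(n,L+1)$ and has the same bricks as $\Lambda$.

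To exhibit the dependence on $L$, we use a variant of the rotation of rank two fans introduced in [3]. We include the short computation, since we need to keep track of Loewy lengths.

**5.1. A shearing construction.** Call $\Lambda$ *two-point triangular* if it has two vertices and $e_1\Lambda e_2=0$. Put $R=e_1\Lambda e_1$, $S=e_2\Lambda e_2$ and $V=e_2\Lambda e_1$. Three of the four quadrants of $\mathbb R^2$ are chambers. The fourth consists of the vectors $(b,-a)$ with $a,b\ge0$.

A member of $\operatorname{Pres}(b,-a)$ is an $a\times b$ matrix $f$ over $V$. If $f'$ is an $a'\times b'$ matrix, then
$$E(f,f')=M_{a\times b'}(V)\big/\bigl(f\,M_{b\times b'}(R)+M_{a\times a'}(S)\,f'\bigr).$$

Define a new two-point triangular algebra $\Lambda^\sharp$ by
$$R^\sharp=R,\qquad V^\sharp=\Lambda e_1=R\oplus V,\qquad S^\sharp=K\cdot1+J\subseteq\Lambda .$$
The $k$-th power of its radical is $(\operatorname{rad}R)^k\oplus J^{k-1}e_1\oplus J^k$. So $\Lambda\in\mathcal A(2,L)$ implies $\Lambda^\sharp\in\mathcal A(2,L+1)$.

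To $f$ we assign the block matrix $f^\sharp=(1_a\ \ f)$ over $V^\sharp$, whose $g$-vector is $(a+b,-a)$. We claim that
$$E(f^\sharp,f'^\sharp)\cong E(f,f').$$
Right multiples of $f^\sharp$ account for all matrices over $R$ and for the right multiples of $f$. A matrix over $S^\sharp$ has components $\psi_R$, $\psi_V$, $\psi_S$, of which the last two are arbitrary. Modulo matrices over $R$, its product with $f'^\sharp$ is $(\psi_V\ \ \psi_Sf')$. Thus the first block disappears in the quotient, and the second gives $E(f,f')$.

Consequently, the shear $(b,-a)\mapsto(a+b,-a)$ carries distinct chambers of $\Lambda$ in the fourth quadrant into distinct chambers of $\Lambda^\sharp$. The part of that quadrant outside the image of the shear lies in the cone spanned by $(1,-1)$ and $(0,-1)$. This cone lies in a single chamber, because $S^\sharp e_1=V^\sharp$.

If $\Lambda$ is brick-finite, then so is $\Lambda^\sharp$, by 2.2(3). Moreover, rays of $\Sigma(\Lambda)$ interior to the fourth quadrant go to rays of $\Sigma(\Lambda^\sharp)$. By 2.1(4), a brick of $\Lambda$ with dimension vector $(a,b)$, where $a,b>0$, gives rise to a brick of $\Lambda^\sharp$ with dimension vector $(a,a+b)$.

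**Example 5.2.** *We have $D(2,L)\ge F_{L+2}$ for $L\ge1$, where $F_1=F_2=1,F_3=2,\dots$ are the Fibonacci numbers.*

Start with the path algebra of $A_2$, which has a brick with dimension vector $(1,1)$. Passing to the opposite algebra and interchanging the two vertices preserves our class of algebras, and it interchanges the entries of the dimension vectors of bricks. Alternate this operation with 5.1. We obtain brick-finite algebras in $\mathcal A(2,L)$, for $L=1,2,3,4,\dots$, having bricks with dimension vectors $(1,1),(1,2),(2,3),(3,5),\dots$.

**Example 5.3.** *For every $L\ge1$, there is a minimal brick-infinite algebra in $\mathcal A(2,L)$ with $J^L\ne0$. In particular, $C(2,L)>L$.*

Let $\Gamma_1$ be the Kronecker algebra, and $\Gamma_{L+1}=\Gamma_L^\sharp$. The radical layers of $\Gamma_Le_1$ have dimensions $1,\dots,1,2$, and only the top is supported at $e_1$. Factoring out the lines in the last layer yields a projective line of pairwise non-isomorphic local bricks, a family of the kind parametrized in [6]. So $\Gamma_L$ is brick-infinite.

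On the other hand, $\Gamma_L/J^L$ is brick-finite. This is clear for $L=1$. For the inductive step, note that the formula for $E$ in 5.1 involves only $V$ and the images of $R$ and $S$ in $\operatorname{End}_K(V)$. These agree for $\Gamma_{L+1}/J^{L+1}$ and $(\Gamma_L/J^L)^\sharp$, so the two algebras have the same fan.

It follows that $J^L\ne0$ in every brick-infinite factor algebra of $\Gamma_L$, in particular in a minimal one.

## 6. Appendix: Varying the algebra and the base field

We deduce Corollary C. Fix a number $n'\le n$ of vertices and integers $m_{ij}\ge0$ with $n'+\sum m_{ij}\le C(n,L)$; there are finitely many choices. Consider the associative multiplications on a free module with basis $e_1,\dots,e_{n'}$ and $b_{ijs}$, for $1\le s\le m_{ij}$, subject to the following conditions:

* the $e_i$ are orthogonal idempotents with sum $1$;
* $b_{ijs}=e_ib_{ijs}e_j$;
* the $b_{ijs}$ span an ideal whose $(L+1)$-st power is zero.

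The structure constants form an affine scheme of finite type over $\mathbb Z$. Let $\mathcal X$ be the disjoint union of these finitely many schemes. Its geometric points give precisely the algebras of dimension at most $C(n,L)$ in $\mathcal A(n,L)$. For $x\in\mathcal X$, let $\Lambda_x$ be the corresponding algebra over an algebraically closed extension of the residue field.

**Observation 6.1.** *The set of $x\in\mathcal X$ for which $\Lambda_x$ is brick-finite is open. For a finite fan $\Sigma$, the set of $x$ with $\Sigma(\Lambda_x)=\Sigma$ is constructible. Neither set depends on the choice of field extensions.*

*Proof.* By 2.1(1) and 2.2(1), lattice points $g^1,\dots,g^r$ lie in a common cone of $\Sigma(\Lambda_x)$ exactly when there are $f_a\in\operatorname{Pres}(g^a)$ with all $E(f_a,f_b)=0$. The argument of Lemma 3.2 shows that this is an open condition on $x$, independent of the field.

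We need only consider finite fans $\Sigma$ which cover $\mathbb R^{n'}$ and whose maximal cones are spanned by $\mathbb Z$-bases. Let $U_\Sigma$ be the open set of those $x$ for which each maximal cone of $\Sigma$ lies in a chamber of $\Lambda_x$. For $x\in U_\Sigma$, the fan $\Sigma(\Lambda_x)$ is a coarsening of $\Sigma$ by 2.2(3), and hence finite. So the brick-finite locus is $\bigcup_\Sigma U_\Sigma$.

The locus with fan $\Sigma$ is obtained from $U_\Sigma$ by removing the finitely many $U_{\Sigma'}$ for which $\Sigma'$ is a proper coarsening of $\Sigma$. $\square$

*Proof of Corollary C.* For the first assertion, let $Z\subseteq\mathcal X$ be the brick-infinite locus, which is closed by 6.1. Let $Z_d$ be the set of $x$ for which $\Lambda_x$ has infinitely many bricks of dimension $d$.

In the scheme over $\mathcal X$ of representations by $d\times d$ matrices, the bricks form an open subscheme. In a geometric fibre, every orbit of bricks has dimension $d^2-1$. Thus $x\in Z_d$ exactly when the fibre of this open subscheme over $x$ has dimension at least $d^2$. By Chevalley's theorem on fibre dimensions, $Z_d$ is constructible.

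The hypothesis says that $Z=\bigcup_dZ_d$. The generic point of any irreducible closed subset of $Z$ lies in some $Z_d$, and that $Z_d$ then contains a dense open part of the subset. By noetherian induction, $Z=Z_1\cup\dots\cup Z_M$ for some $M$. By Theorem B, every brick-infinite algebra in $\mathcal A(n,L)$ has a factor algebra given by a point of $Z$. This proves the first assertion.

For the second, let $\Lambda\in\mathcal A(n,L)$ be brick-finite, and let $\mathfrak b$ be the common annihilator of its bricks. Then $\mathfrak b\subseteq J$, since simple modules are bricks. We claim that $\Sigma(\Lambda)=\Sigma(\Lambda/\mathfrak b)$. By 2.2, the first fan subdivides the second, so every ray of the second is a ray of the first. The two algebras have the same bricks, so by 2.1(3) the fans have the same number of rays, and hence the same rays. A simplicial cone has no proper subdivision without new rays, which proves the claim.

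As $\dim\Lambda/\mathfrak b\le C(n,L)$, every fan in question is realized on $\mathcal X$, in the same characteristic. For each of these finitely many fans, the locus in 6.1 has constructible image in $\operatorname{Spec}\mathbb Z$. Such an image either contains the generic point and almost all primes, or consists of finitely many primes. $\square$
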